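\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{{\mathbb B}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\renewcommand{\Re}{\mathop{\rm Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Short Time Solvability of the Cahn-Hilliard Equation]%
{An Elementary Proof of Short Time Solvability\\ for the Cahn-Hilliard Equation\\
on Manifolds with Conical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roidos and Schrohe proved that the Cahn-Hilliard equation on a manifold with
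conical singularities has a unique short time solution of maximal
$L^q$-regularity in $L^p$-Mellin-Sobolev spaces. We give a short proof of their
theorem, for the full range of parameters and in all dimensions at once.

The proof needs no cone calculus, no bounded imaginary powers and no theorem on
maximal $L^q$-regularity. We derive the resolvent estimate for the Laplacian
directly from interior elliptic estimates, separation of variables and one
integration by parts. The asymptotics of the solution near the conical points
come from the same computation.
\end{abstract}

\maketitle

\section{Introduction}
Phase separation in a mixture of two components is commonly described by the
Cahn-Hilliard equation
\begin{align}
\partial_tu(t)+\Delta^2u(t)+\Delta\big(u(t)-u^3(t)\big)&=0,\quad t\in(0,T);\label{CH1}\\
u(0)&=u_0.\label{CH2}
\end{align}
We study it on a manifold $\B$ of dimension $n+1\ge2$ with straight conical
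singularities. The base space is the Mellin-Sobolev space
$X_0=\cH^{0,\gamma}_p(\B)$, a weighted $L^p$-space. The Laplacian
$\underline\Delta$ is taken on the domain $D$ spanned by
$\cH^{2,2+\gamma}_p(\B)$ and the smooth functions that are locally constant near
the tips, and $X_1$ is the domain of $\underline\Delta^2$.

Let $p\ge n+1$ and $q>2$, and let $\gamma$ lie in the interval \eqref{range}
below. Roidos and Schrohe \cite[Theorems 4.3 and 4.5]{RS1} showed that for every
$u_0\in X_q=(X_0,X_1)_{1-1/q,q}$ and some $T>0$ there is a unique solution
\begin{equation}\label{class}
u\in L^q(0,T;X_1)\cap W^1_q(0,T;X_0)\cap C([0,T];X_q).
\end{equation}
Their starting point is the boundedness of the imaginary powers of
$c-\underline\Delta$, which Schrohe and Seiler \cite{SS1} obtained from the
parameter-dependent cone calculus. They transfer this property to the linearized
operator by squaring and two perturbation arguments, locate $X_q$ by
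interpolating Mellin-Sobolev spaces, and apply the theorems of Dore and Venni
\cite{DV} and of Cl\'ement and Li \cite{CL}.

The later treatments in \cite{RS2} and \cite[Section 6]{Sc} exploit the algebra
property of Mellin-Sobolev spaces, but still rest on functional calculus and
maximal regularity; see also \cite{SS2}. Lopes and Roidos \cite{LR1,LR2} build on
this linear theory in their study of the long time behavior. Vertman \cite{Ve}
treats edges, in different function spaces, by a microlocal heat kernel
construction. Closest to our linear analysis is the appendix of Roidos \cite{Ro}.
It shows for all $1<p<\infty$, without imaginary powers, that $\underline\Delta$
generates an analytic semigroup. That proof uses Bessel functions on the model
cone, and it draws on the cone calculus for the maximal domain, the adjoint and
the independence of $p$.

The purpose of this note is to prove the theorem of Roidos and Schrohe with
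textbook tools alone. Two observations make this possible.

First, one can estimate a solution $u\in D$ of $(\lambda-\Delta)u=f$ without
constructing the resolvent. Put $r=|\lambda|^{-1/2}$. At distances much larger
than $r$ from the tips, interior elliptic estimates suffice. What remains is a
region of size comparable to $r$. There $u$ is bounded by an estimate that does
not involve $\lambda$, and an integration by parts shows that it is small in
$L^2$ if $f$ is small. H\"older's inequality then makes it small in $X_0$.

Second, the resolvent estimate already yields the regularity \eqref{class}. The
space $X_q$ consists precisely of the initial values whose free evolution lies in
$L^q(0,T;X_1)$. For $q>2$ the nonlinear term turns out to be H\"older continuous
in time up to $t=0$, so its contribution to $u$ is even continuous with values in
$X_1$.

The individual devices are classical. Separation of variables combined with
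dyadic rescaling goes back to Kondrat'ev \cite{Ko} and to Maz'ya and Plamenevskii
\cite{MP}. Trading the spectral parameter for an extra variable is due to Agmon
\cite{Ag}. Localization at the scale $|\lambda|^{-1/2}$ is familiar from Stewart
\cite{St}, and exponential weights in energy estimates from Davies \cite{Da}. The
fixed point argument with its H\"older bootstrap follows Henry
\cite[Chapter 3]{He}, and Lemma \ref{nonlin} is a form of the algebra property
used in \cite{RS2,Sc}. Roidos and Schrohe themselves remark in \cite{RS1} that
semilinearity might allow a more elementary treatment. Our contribution is the
direct proof of the resolvent estimate, Theorem \ref{res}, and the resulting
self-contained route to \eqref{class}. We do not reprove the results of
\cite{RS1} on imaginary powers, which are no longer needed, or on the Allen-Cahn
equation.

Section 2 states the results we quote, fixes the notation and provides estimates
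on dyadic shells. Section 3 treats the Laplacian and the semigroup of its square.
The main theorem, Theorem \ref{main}, is proved in Section 4. Section 5, which is
not needed for that proof, gives the asymptotics of the solution.

\section{Notation and Classical Results}

\subsection{Interior estimates and analytic semigroups}
Besides the Sobolev embedding theorem and the solvability and maximum principle
for the Dirichlet problem on a smooth compact manifold with boundary, we use two
standard results. For the first see \cite[Section 15]{ADN} or
\cite[Chapter XI]{Ta}.

\begin{theorem}\label{interior}
Let $L$ be a second order elliptic operator with smooth complex coefficients on a
smooth manifold, let $1<p<\infty$ and $k\in\N_0$, and let $K,K'$ be compact sets
with $K$ in the interior of $K'$. If $U\in L^1_{loc}$ and $LU\in W^k_{p,loc}$,
then $U\in W^{k+2}_{p,loc}$ and
$$\|U\|_{W^{k+2}_p(K)}\le C\big(\|LU\|_{W^k_p(K')}+\|U\|_{L^1(K')}\big).$$
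The constant is uniform over compact families of such operators.
\end{theorem}

The second is contained in \cite[Sections 2.1, 2.2 and Theorem 4.3.1]{Lu}.

\begin{theorem}\label{semigroup}
Let $A$ be a closed operator in a complex Banach space $X_0$ with dense domain
$X_1$. Suppose that $z+A$ is invertible and $\|(z+A)^{-1}\|\le C/|z|$ for
$\Re z\ge1$. Then $-A$ generates a strongly continuous analytic semigroup, and
the following holds.
\begin{enumerate}
\item[(a)] $\|e^{-tA}\|+t\|Ae^{-tA}\|\le C$ for $0<t\le1$.
\item[(b)] For $1<q<\infty$, an equivalent norm on $X_q=(X_0,X_1)_{1-1/q,q}$ is
$$\|u_0\|_{X_0}+\|t\mapsto Ae^{-tA}u_0\|_{L^q(0,1;X_0)},$$
and the semigroup is strongly continuous on $X_q$.
\item[(c)] If $f:[0,T]\to X_0$ is H\"older continuous, then
\begin{equation}\label{V}
Vf(t)=\int_0^te^{-(t-\tau)A}f(\tau)\,d\tau
\end{equation}
lies in $C^1([0,T];X_0)\cap C([0,T];X_1)$ and satisfies $(\partial_t+A)Vf=f$.
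\end{enumerate}
\end{theorem}

For $0\le\theta<\pi$ let $S_\theta=\{\lambda:|\arg\lambda|\le\theta\}\cup\{0\}$.
Rotating by $-\frac12\arg\lambda$ and taking real parts, one finds
\begin{equation}\label{sector}
|\lambda s+t|\ge\cos(\theta/2)\,(|\lambda|s+t),\qquad\lambda\in S_\theta,\ s,t\ge0.
\end{equation}

\subsection{The Laplacian and the Mellin-Sobolev spaces}
Throughout, $\B$ is a smooth compact manifold with boundary, of dimension
$n+1\ge2$. Its interior $\B^\circ$ carries a Riemannian metric $g$ which equals
$dx^2+x^2h$ on a collar $(0,1)\times\partial\B$, for a metric $h$ on
$\partial\B$. The boundary need not be connected, and functions are
complex-valued. On the collar,
$$\Delta=x^{-2}\big((x\partial_x)^2+(n-1)x\partial_x+\Delta_\partial\big).$$
Let $0=\lambda_0>\lambda_1>\dots$ be the eigenvalues of the Laplacian
$\Delta_\partial$ of $h$, with eigenspaces $E_j$ and orthogonal projections
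$\pi_j$. Thus $E_0$ consists of the locally constant functions. On $E_j$-valued
functions of $x$ we have
\begin{equation}\label{euler}
x^2\Delta=(x\partial_x+q_j^+)(x\partial_x+q_j^-),\qquad
q_j^\pm=\tfrac{n-1}2\pm\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_j}.
\end{equation}
With $\bar\varepsilon=-q_1^->0$, our standing assumptions are
\begin{gather}
\tfrac{n-3}2<\gamma<\min\big\{\tfrac{n-3}2+\bar\varepsilon,\tfrac{n+1}2\big\},\label{range}\\
2<q<\infty,\qquad 2\le p<\infty,\qquad p>\tfrac{n+1}2.\label{pq}
\end{gather}
In every dimension \eqref{range} is the range of weights in
\cite[Section 3.1]{RS1}, and \eqref{pq} admits all $p\ge n+1$. It is convenient
to work with
$$a=\gamma-\tfrac{n-3}2,\qquad\text{so that}\qquad 0<a<\min\{\bar\varepsilon,2\}.$$

We extend $x$ from $[0,\frac12]\times\partial\B$ to a smooth function on $\B$
with values in $(\frac12,1]$ elsewhere. We fix a smooth cut-off function
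$\omega=\omega(x)$ that equals $1$ for $x\le\frac14$ and $0$ for $x\ge\frac12$.
Let $d\mu=x^{-n-1}\dvol$; near the boundary this is the dilation invariant
measure $\frac{dx}x\,dy$. We write $\|\cdot\|_{s,K}$ for the norm of $L^s(K,\mu)$
and omit $K$ if $K=\B^\circ$. Note that
\begin{equation}\label{int}
\int_{x\le r}x^b\,d\mu+\int e^{-x/r}x^b\,d\mu\le C_b\,r^b,\qquad b,r>0.
\end{equation}

For $k\in\N_0$ and $\beta\in\R$, the Mellin-Sobolev space $\cH^{k,\beta}_p(\B)$
consists of the $u\in W^k_{p,loc}(\B^\circ)$ with finite norm
$\sum_{i\le k}\|x^{\frac{n+1}2-\beta+i}\nabla^iu\|_p$. By homogeneity, this
agrees with the usual definition in terms of $x\partial_x$ and $\partial_y$. We
mainly need
\begin{align*}
X_0&=\cH^{0,\gamma}_p(\B),&\|f\|&=\|x^{2-a}f\|_p,\\
Y&=\cH^{2,2+\gamma}_p(\B),&\|v\|_Y&=\sum_{i\le2}\|x^{i-a}\nabla^iv\|_p.
\end{align*}
Since $a<2$, bounded functions belong to $X_0$. As in
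\cite[Sections 3.1 and 3.2]{RS1}, $\underline\Delta$ and
$A=\underline\Delta^2$ are the operators in $X_0$ with the respective domains
\begin{equation}\label{domains}
D=Y\oplus\omega E_0,\qquad X_1=\{u\in D:\Delta u\in D\}.
\end{equation}
We give $D$ the direct sum norm and $X_1$ the graph norm. Constants $C$ depend
only on the geometry and on $p,q,\gamma,\theta$.

\subsection{Estimates on dyadic shells}
For $m\in\N_0$ let
$$K_m=\{2^{-m-1}\le x\le2^{-m}\},\qquad K_m'=\{2^{-m-2}\le x\le2^{-m+1}\}.$$
The $K_m$ cover $\B^\circ$, and the $K'_m$ have bounded overlap and uniformly
bounded $\mu$-measure. For $m\ge2$, the dilation $x\mapsto2^{2-m}x$ maps
$(K_2,K_2')$ onto $(K_m,K_m')$. It preserves $\mu$ and commutes with $x^2\Delta$
and with $u\mapsto x^i|\nabla^iu|$.

\begin{lemma}\label{sob}
For $v\in Y$ and $u\in D$,
$$|v|\le Cx^a\|v\|_Y,\qquad
\|u\|_\infty+\|x^{1-a}\nabla u\|_{2p}+\|\Delta u\|\le C\|u\|_D.$$
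\end{lemma}

\begin{proof}
Since $p>\frac{n+1}2$, the Sobolev embedding theorem gives
$$\|x^{-a}v\|_{\infty,K_m}+\|x^{1-a}\nabla v\|_{2p,K_m}
\le C\sum_{i\le2}\|x^{i-a}\nabla^iv\|_{p,K_m}$$
for $m\le2$, and hence by dilation for all $m$. Now use
$\ell^p\subset\ell^{2p}\subset\ell^\infty$ and the fact that $\nabla(\omega e)$
has compact support in $\B^\circ$ for $e\in E_0$.
\end{proof}

\begin{lemma}\label{shell}
Let $0\le\theta<\pi$. For all $\lambda\in S_\theta$, $m\in\N_0$ and
$u\in W^2_{p,loc}(\B^\circ)$,
\begin{multline*}
|\lambda|\,\|x^{2-a}u\|_{p,K_m}+\sum_{i\le2}\|x^{i-a}\nabla^iu\|_{p,K_m}\\
\le C\big(\|x^{2-a}(\lambda-\Delta)u\|_{p,K'_m}+\|x^{-a}u\|_{1,K_m'}\big).
\end{multline*}
\end{lemma}

\begin{proof}
A dilation only replaces $\lambda$ by a positive multiple, so we may assume
$m\le2$ and ignore the powers of $x$. Write $\lambda=e^{i\vartheta}\tau^2$ with
$|\vartheta|\le\theta$ and $\tau\ge0$. By \eqref{sector}, the operators
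$L=\Delta+e^{i\vartheta}\partial_s^2$ are elliptic on $\B^\circ\times\R$. For
$U=e^{i\tau s}u$ we have $LU=e^{i\tau s}(\Delta-\lambda)u$ and
$|\partial_s^2U|=|\lambda||u|$. Apply Theorem \ref{interior} with $k=0$ to the
sets $K_m\times[-1,1]$ and $K_m'\times[-2,2]$.
\end{proof}

\section{The Linear Problem}

\subsection{The domain of $\underline\Delta$}
Among the functions whose Laplacian lies in $X_0$, the elements of $D$ are
exactly the bounded ones. One inclusion is in Lemma \ref{sob}; here is the other.

\begin{proposition}\label{dom}
If $u\in L^\infty(\B)$ and $\Delta u\in X_0$, then $u\in D$ and
$$\|u\|_D\le C(\|\Delta u\|+\|u\|).$$
\end{proposition}

\begin{proof}
Put $N=\|\Delta u\|+\|u\|$. By Theorem \ref{interior}, $u\in W^2_{p,loc}$. We
extend $\omega u$ by zero to the infinite cone $\R_+\times\partial\B$ and let
$$\phi=x^{2-a}\Delta(\omega u),\qquad
Z=L^p\big(\R_+,\tfrac{dx}x;L^2(\partial\B)\big).$$
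The derivatives of $\omega$ are supported in $K_1$, where Lemma \ref{shell} with
$\lambda=0$ controls $\nabla u$. As $p\ge2$, we get $\|\phi\|_Z\le CN$.

Let $t=\log x$. By \eqref{euler}, the operator $x^{2-a}\Delta x^a$ acts on
$E_j$-valued functions as
$$(\partial_t+a+q_j^+)(\partial_t+a+q_j^-),\qquad\text{where }
|a+q_j^\pm|\ge\delta:=\min\{a,\bar\varepsilon-a\}>0.$$
For real $c\ne0$, $\partial_t+c$ has the fundamental solution
$\operatorname{sgn}(c)e^{-ct}\mathbf 1_{\{ct>0\}}$. Hence the product has a
fundamental solution $k_j$ with
$|k_j|\le k:=e^{-\delta|\cdot|}*e^{-\delta|\cdot|}\in L^1(\R)$. By orthogonality,
the operator $\sum_jk_j(t)\pi_j$ has norm at most $k(t)$ on $L^2(\partial\B)$.
Its convolution $w$ with $\phi$ therefore satisfies $\|w\|_Z\le CN$.

By construction, $z_j=\pi_j(\omega u-x^aw)$ is annihilated by the operator
\eqref{euler}. Thus
$$z_j=x^{-q_j^-}e_j+x^{-q_j^+}e_j',\qquad e_j,e_j'\in E_j,$$
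with $\log x$ in place of $x^{-q_0^+}$ if $n=1$ and $j=0$. Since $\omega u$ is
bounded and $w\in Z$,
$$\int_s^{2s}\|z_j(x)\|_{L^2(\partial\B)}\,\frac{dx}x=O(1+s^a),\qquad s>0.$$
Letting $s\to0$ gives $e_j'=0$. Letting $s\to\infty$ gives $e_j=0$ whenever
$-q_j^->a$. Hence
\begin{equation}\label{expansion}
\omega u=x^aw+\sum_{-q_j^-<a}x^{-q_j^-}e_j .
\end{equation}
As $a<\bar\varepsilon$, the sum reduces to $e_0$. The left hand side vanishes for
$1\le x\le2$, so $|e_0|\le CN$. The function $v=u-\omega e_0$ on $\B^\circ$
equals $x^aw$ for $x\le\frac14$, and H\"older's inequality gives
$$\|\Delta v\|^p+\sum_m\|x^{-a}v\|^p_{1,K_m'}\le CN^p.$$
Summing the $p$-th powers in Lemma \ref{shell} with $\lambda=0$, we obtain
$\|v\|_Y\le CN$.
\end{proof}

\subsection{The resolvent of $\underline\Delta$}

\begin{theorem}\label{res}
Let $0\le\theta<\pi$. For $\lambda\in S_\theta$ with $|\lambda|\ge1$, the map
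$\lambda-\Delta:D\to X_0$ is bijective, and
\begin{equation}\label{apriori}
|\lambda|\,\|u\|+\|u\|_D\le C\|(\lambda-\Delta)u\|,\qquad u\in D.
\end{equation}
\end{theorem}

\begin{proof}
Let $0\ne u\in D$, $f=(\lambda-\Delta)u$ and $r=|\lambda|^{-1/2}\le1$. We
normalize $u$ by
$$|\lambda|\,\|u\|+\|f\|=1.$$
Then $\|\Delta u\|\le1$, so $\|u\|_D\le C$ by Proposition \ref{dom}. To prove
\eqref{apriori}, it remains to bound $\|f\|$ from below by a positive constant.

\medskip\noindent{\em Step 1: A pointwise bound.}
Write $u=v+\omega e$ with $v\in Y$ and $e\in E_0$. By Lemma \ref{sob},
$|v|\le Cx^a$. On $\Omega=\{r/8\le x\le r/4\}$ we have $e=u-v$ and
$\|u\|_{p,\Omega}\le Cr^{a-2}\|u\|\le Cr^a$. Since $\mu$ is dilation invariant,
it follows that $|e|\le Cr^a$. Hence
\begin{equation}\label{point}
|u|\le C(x+r)^a\quad\text{on }\B^\circ.
\end{equation}

\medskip\noindent{\em Step 2: Away from the tips.}
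Let $R\ge1$. The $K_m$ with $2^{-m}\ge Rr$ cover $\{x\ge Rr\}$, and
$x^{-2}\le16R^{-2}|\lambda|$ on the corresponding $K_m'$. Summing the $p$-th
powers in Lemma \ref{shell} over these $m$, we find
\begin{equation}\label{far}
|\lambda|\,\|x^{2-a}u\|_{p,\{x\ge Rr\}}
\le C\|f\|+CR^{-2}|\lambda|\,\|u\|\le C\|f\|+\tfrac12
\end{equation}
for a sufficiently large $R$, independent of $u$ and $\lambda$. We now fix this
$R$.

\medskip\noindent{\em Step 3: An energy estimate.}
Let $\kappa=\cos(\theta/2)$. Fix $\varepsilon>0$ with
$\varepsilon|\nabla x|\le\kappa$ and put $\rho=e^{-\varepsilon x/r}$, so that
$|\nabla\rho|\le\kappa|\lambda|^{1/2}\rho$. Integration by parts gives
\begin{equation}\label{green}
\int\big(\lambda|u|^2+|\nabla u|^2\big)\rho\dvol
=\int f\bar u\rho\dvol-\int\bar u\,(\nabla u,\nabla\rho)_g\dvol,
\end{equation}
where $(\cdot,\cdot)_g$ is the complex bilinear extension of $g$. To justify
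this, note that $f$ and $|\nabla u|^2$ are integrable for the Riemannian measure,
by H\"older's inequality, Lemma \ref{sob} and \eqref{int}. Inserting the cut-off
$1-\omega(x/s)$ produces an extra term of size
$O\big(s^{-1}\int_{x\le s}|\nabla u|\dvol\big)=O(s^{n-1+a})$, which tends to zero
with $s$.

Let $Q=\int(|\lambda||u|^2+|\nabla u|^2)\rho\dvol$. The left hand side of
\eqref{green} has modulus at least $\kappa Q$ by \eqref{sector}, while the last
integral has modulus at most $\kappa Q/2$. With \eqref{point}, \eqref{int} and
$1/p+1/p'=1$ we obtain
$$\frac\kappa2\,Q\le\int|f||u|\rho\dvol
\le C\|f\|\,\big\|x^{n-1+a}(x+r)^a\rho\big\|_{p'}\le Cr^{n-1+2a}\|f\|.$$
In terms of $\xi=x/r$ and $U=r^{-a}|u|$ this implies
\begin{equation}\label{energy}
\int_{\xi\le R}U^2\xi^{n+1}\,d\mu\le C\|f\|.
\end{equation}

\medskip\noindent{\em Step 4: Near the tips.}
Fix $\eta\in(0,1)$ so small that $b=(2-a)p-\eta(n+1)$ is positive. By
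\eqref{point}, $U\le C$ for $\xi\le R$, and so $U^p\le CU^{2\eta}$ there.
H\"older's inequality, \eqref{energy} and \eqref{int} yield
\begin{align*}
|\lambda|^p\|x^{2-a}u\|^p_{p,\{x\le Rr\}}
&=\int_{\xi\le R}U^p\xi^{(2-a)p}\,d\mu\\
&\le C\int_{\xi\le R}\big(U^2\xi^{n+1}\big)^\eta\,\xi^b\,d\mu\le C\|f\|^\eta.
\end{align*}
Together with \eqref{far} and the normalization, this gives
$\frac12\le C\|f\|+C\|f\|^{\eta/p}$. Thus $\|f\|$ is bounded from below, and
\eqref{apriori} is proved.

\medskip\noindent{\em Step 5: Surjectivity.}
Let $f\in C_c^\infty(\B^\circ)$ be real. For $m\ge2$, solve $(1-\Delta)u_m=f$ on
$\{x\ge2^{-m}\}$ with zero boundary values, and extend $u_m$ by zero. By the
maximum principle, $|u_m|\le\|f\|_\infty$. A weak-$*$ limit point $u$ is a
bounded solution on $\B^\circ$. Since $\Delta u=u-f\in X_0$, Proposition
\ref{dom} shows that $u\in D$. Hence $1-\Delta:D\to X_0$ has dense range, and it
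is bijective by \eqref{apriori}. The method of continuity extends this to the
path-connected set $\{\lambda\in S_\theta:|\lambda|\ge1\}$.
\end{proof}

\subsection{The semigroup of $\underline\Delta^2$}

\begin{corollary}\label{bilap}
The operator $A=\underline\Delta^2$ satisfies the hypotheses of Theorem
\ref{semigroup}, and for $0<t\le1$
\begin{equation}\label{smooth}
\|e^{-tA}\|_{\cL(X_0,D)}\le Ct^{-1/2},\qquad
\|Ae^{-tA}\|_{\cL(X_0,D)}\le Ct^{-3/2}.
\end{equation}
\end{corollary}

\begin{proof}
The domain $X_1$ is dense, as it contains $C_c^\infty(\B^\circ)$. For $\Re z\ge1$
we have $\pm i\sqrt z\in S_{3\pi/4}$ and
$$z+A=(i\sqrt z-\underline\Delta)(-i\sqrt z-\underline\Delta).$$
By Theorem \ref{res}, $z+A$ is invertible, so that $A$ is closed, and
$$\|(z+A)^{-1}\|_{\cL(X_0)}\le C|z|^{-1},\qquad
\|(z+A)^{-1}\|_{\cL(X_0,D)}\le C|z|^{-1/2}.$$
For the first bound in \eqref{smooth}, write $e^{-tA}=(z+A)^{-1}(z+A)e^{-tA}$
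with $z=1/t$ and use Theorem \ref{semigroup}(a). The second follows from
$Ae^{-tA}=e^{-tA/2}Ae^{-tA/2}$.
\end{proof}

As a consequence, both terms in Duhamel's formula are H\"older continuous with
values in $D$. This is the only place where we need $q>2$.

\begin{lemma}\label{holder}
{\rm(a)} We have $X_q\hookrightarrow D$, and for $u_0\in X_q$ and
$0\le s\le t\le1$
$$\|e^{-tA}u_0-e^{-sA}u_0\|_D\le C(t-s)^{\frac12-\frac1q}\|u_0\|_{X_q}.$$
{\rm(b)} For $0\le s\le t\le1$ and $f\in C([0,t];X_0)$, the integral \eqref{V}
satisfies
$$\|Vf(t)-Vf(s)\|_D\le C(t-s)^{\frac12}\sup_{[0,t]}\|f\|.$$
\end{lemma}

\begin{proof}
(a) Let first $s>0$. By \eqref{smooth} and Theorem \ref{semigroup}(b), the left
hand side is at most
$$C\int_s^t\tau^{-1/2}\|Ae^{-\tau A/2}u_0\|\,d\tau
\le C\Big(\int_0^{t-s}\tau^{-q'/2}\,d\tau\Big)^{1/q'}\|u_0\|_{X_q}.$$
This is the asserted bound, because the conjugate exponent $q'$ is less than $2$.
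It shows that $e^{-sA}u_0$ converges in $D$ as $s\to0$, necessarily to $u_0$. So
the bound also holds for $s=0$, and $t=1$ gives the embedding.

(b) We have
$$Vf(t)-Vf(s)=\int_s^te^{-(t-\tau)A}f(\tau)\,d\tau
-\int_0^s\int_{s-\tau}^{t-\tau}Ae^{-\sigma A}f(\tau)\,d\sigma\,d\tau.$$
Now apply \eqref{smooth} and
$\int_0^s\int_{s-\tau}^{t-\tau}\sigma^{-3/2}\,d\sigma\,d\tau\le4(t-s)^{1/2}$.
\end{proof}

\section{The Nonlinear Equation}
Equation \eqref{CH1} reads $\partial_tu+Au=F(u)$ with
$$F(u)=\Delta(u^3-u)=3u^2\Delta u+6u(\nabla u,\nabla u)_g-\Delta u.$$

\begin{lemma}\label{nonlin}
$F$ maps $D$ to $X_0$ and is Lipschitz continuous on bounded sets.
\end{lemma}

\begin{proof}
Since $x^{2-a}\le x^{2-2a}$, we have for $u_1,u_2,u_3\in D$
\begin{align*}
\|u_1u_2\Delta u_3\|&\le\|u_1\|_\infty\|u_2\|_\infty\|\Delta u_3\|,\\
\|u_1(\nabla u_2,\nabla u_3)_g\|
&\le\|u_1\|_\infty\|x^{1-a}\nabla u_2\|_{2p}\|x^{1-a}\nabla u_3\|_{2p}.
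\end{align*}
By Lemma \ref{sob}, $F$ is therefore the sum of a bounded linear map and of
bounded trilinear maps evaluated on the diagonal.
\end{proof}

We can now prove the theorem of Roidos and Schrohe.

\begin{theorem}\label{main}
Let $\dim\B=n+1\ge2$, and let $\gamma$, $p$ and $q$ satisfy \eqref{range} and
\eqref{pq}. For every $u_0\in X_q=(X_0,X_1)_{1-1/q,q}$ there is a $T>0$ such that
\eqref{CH1}, \eqref{CH2} has exactly one solution
$$u\in L^q(0,T;X_1)\cap W^1_q(0,T;X_0)\cap C([0,T];X_q).$$
Moreover, $t\mapsto u(t)-e^{-tA}u_0$ belongs to
$C^1([0,T];X_0)\cap C([0,T];X_1)$.
\end{theorem}

\begin{proof}
For $T\le1$ consider in $C([0,T];D)$ the equation
\begin{equation}\label{duhamel}
u(t)=e^{-tA}u_0+V\big(F(u)\big)(t).
\end{equation}
The first term on the right lies in this space by Lemma \ref{holder}(a). By Lemma
\ref{holder}(b), $V:C([0,T];X_0)\to C([0,T];D)$ has norm at most $CT^{1/2}$. In
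view of Lemma \ref{nonlin}, the right hand side of \eqref{duhamel} is, for small
$T$, a contraction of the closed unit ball about $t\mapsto e^{-tA}u_0$. Let $u$
be its fixed point.

By Lemma \ref{holder}, $u:[0,T]\to D$ is H\"older continuous, and hence so is
$F(u):[0,T]\to X_0$. Theorem \ref{semigroup}(c) shows that $V(F(u))$ lies in
$C^1([0,T];X_0)\cap C([0,T];X_1)$ and that $u$ solves \eqref{CH1}, \eqref{CH2}.
The term $e^{-tA}u_0$ has the regularity \eqref{class} by Theorem
\ref{semigroup}(b). Therefore $u$ has it too.

Let $\tilde u$ be another solution in the class \eqref{class}. It lies in
$C([0,T];D)$, since $X_q\hookrightarrow D$. Integrating the derivative of
$\tau\mapsto e^{-(t-\tau)A}\tilde u(\tau)$, we see that it satisfies
\eqref{duhamel}. Let $[0,t_0]$ be the largest interval on which $u=\tilde u$, and
let $L$ be a Lipschitz constant for $F$ on a ball containing the ranges of both
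solutions. If $t_0<t\le T$, then Lemma \ref{holder}(b) with $s=t_0$ gives
$$0<\sup_{[0,t]}\|u-\tilde u\|_D\le CL(t-t_0)^{1/2}\sup_{[0,t]}\|u-\tilde u\|_D.$$
This is impossible for $t$ close to $t_0$. Hence $t_0=T$.
\end{proof}

\section{Asymptotics near the Conical Points}
By Theorem \ref{main}, $u(t)\in X_1$ for every $t\in(0,T]$. The behavior of the
solution near the tips can thus be read off from the following description of
$X_1$.

\begin{proposition}\label{asy}
Let $0<b\le a+2$ with $b\ne-q_j^-$ for all $j$. Then every $u\in X_1$ has the
form
$$u=\omega x^2c+\omega\sum_{-q_j^-<b}x^{-q_j^-}e_j+v$$
with $c\in E_0$, $e_j\in E_j$ and $v\in\cH_p^{4,b+(n+1)/2}(\B)$. If $b=a+2$ is
admissible, then the last space is $\cH^{4,4+\gamma}_p(\B)$, and $X_1$ consists
exactly of these functions.
\end{proposition}

\begin{proof}
For $c\in E_0$ we have $\Delta(x^2c)=(2n+2)c$ near the boundary. Since
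$\Delta u\in D$, we can choose $c$ such that the bounded function
$u_1=u-\omega x^2c$ satisfies $\Delta u_1\in Y$. In particular,
$x^{2-b}\Delta u_1\in L^p(\mu)$.

The derivation of \eqref{expansion} used only that $a$ is positive and differs
from all $-q_j^\pm$. It therefore applies to $u_1$ with $b$ in place of $a$. This
yields $e_j\in E_j$ and $w\in Z$ such that
$v=u_1-\omega\sum_{-q_j^-<b}x^{-q_j^-}e_j$ equals $x^bw$ for $x\le\frac14$.
Moreover $\Delta v\in Y$, because the $x^{-q_j^-}e_j$ are harmonic. Theorem
\ref{interior} with $k=2$ gives, after dilation,
$$\sum_{i\le4}\|x^{i-b}\nabla^iv\|_{p,K_m}
\le C_b\Big(\sum_{i\le2}\|x^{i+2-b}\nabla^i\Delta v\|_{p,K'_m}
+\|x^{-b}v\|_{1,K'_m}\Big).$$
The right hand side is $p$-summable in $m$, which proves the first assertion.
Conversely, for $b=a+2$ each term of the decomposition lies in $D$ together with
its Laplacian.
\end{proof}

\begin{remark}
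The asymptotics spaces in \cite[Proposition 3.4]{RS1} are attached to all poles
of the inverted conormal symbol of $\Delta^2$ in an interval, and they should be
read as an upper bound. For $n=1$, for instance, they contain $\omega x^2\log x$,
which has an unbounded Laplacian and so is not in $X_1$. The operator defined in
\cite[Section 3.2]{RS1} and used in the proofs there has the domain $X_1$ of
\eqref{domains}.
\end{remark}

\end{document}
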